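# Norm limits of Dirac operators along towers of coverings: amenability instead of expansion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aiello, Guido and Isola showed that, along the iterates of a purely expanding self-covering of a torus, the Dirac operators converge in norm to a semifinite spectral triple on the solenoid. We prove this for every tower of commutative or noncommutative tori, and we find the optimal rate of convergence. We then determine when a norm limit exists for an arbitrary self-covering, or an arbitrary tower of normal coverings, of a closed spin$^c$ manifold. It exists exactly when the monodromy group is amenable and its nontrivial torsion elements eventually have no fixed points.

## 1. Introduction

### 1.1. Norm limits

A *tower* is a sequence of spectral triples $(\mathcal L_n,H_n,D_n)$ on unital C\*-algebras $A_0\subset A_1\subset\cdots$, with $\mathcal L_n\subset\mathcal L_{n+1}$, together with degrees $1=k_0\mid k_1\mid\cdots$ tending to infinity.

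An *identification* consists of multiplicities $m_0\mid m_1\mid\cdots$ and unitaries
$$V_n:H_n\otimes\mathbb C^{m_n}\to H_0\otimes\mathbb C^{N_n},\qquad N_n=k_nm_n .$$
Let $\mathcal R$ be the tracial weak closure of the UHF algebra $\varinjlim M_{N_n}(\mathbb C)$. Put $\mathcal M=B(H_0)\bar\otimes\mathcal R$ and $\tau=\operatorname{Tr}\otimes\operatorname{tr}$. We regard
$$\hat\pi_n(a)=V_n(a\otimes1)V_n^*,\qquad \hat D_n=V_n(D_n\otimes1)V_n^*$$
as operators affiliated with $\mathcal M$.

**Definition.** An identification is a *norm limit* if:

* for each $j$, the restriction $\hat\pi_n|_{A_j}$ is independent of $n$ for large $n$;
* for large $n,l$, the operators $\hat D_n$ and $\hat D_l$ differ by a bounded operator, and $\|\hat D_l-\hat D_n\|\to0$ as $n,l\to\infty$.

It is *strict* if all $m_n=1$, all $\hat D_n-D_0\otimes1$ are bounded, and $\hat\pi_{n+1}|_{A_n}=\hat\pi_n$ for all $n$.

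A norm limit defines a self-adjoint operator $D_\infty=\hat D_n+\lim_l(\hat D_l-\hat D_n)$, for $n$ large. It has bounded commutators with $\bigcup\mathcal L_n$. Its resolvent is a norm limit of $\tau$-compact operators, so it is $\tau$-compact. Thus $(\bigcup\mathcal L_n,\mathcal M,D_\infty)$ is a semifinite spectral triple on $\varinjlim A_n$.

### 1.2. Previous results

Aiello, Guido and Isola [1] construct a strict norm limit for the self-covering of a torus, or of a rational rotation algebra, given by an integer matrix $B$. They require $B$ to be *purely expanding*, meaning that all its eigenvalues have modulus greater than $1$. Their error bound is $O(\sum_{h\ge n}\|B^{-h}\|)$, and they show that dimension and volume are preserved. They treat crossed products by $\mathbb Z^p$ under the same hypothesis, and also a UHF shift. The sequel [2] treats the Sierpiński gasket, and [3] retains the expansion hypothesis. To my knowledge, these are the best results on this problem.

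Other work addresses related questions. The papers [4, 5, 6] obtain ordinary spectral triples on noncommutative solenoids by changing the Dirac operator so that its resolvent becomes compact. Leafwise Dirac operators give semifinite triples without any amenability assumption [7], but that construction does not give norm approximation by the finite coverings.

### 1.3. New results

**Tori.** Let $\Lambda_0\subset\Lambda_1\subset\cdots$ be lattices of full rank in $\mathbb R^p$, with $k_n=[\Lambda_n:\Lambda_0]\to\infty$. Let $\sigma$ be any normalized circle-valued 2-cocycle on $\Lambda=\bigcup\Lambda_n$. Let $S$ be the spinor space, with self-adjoint Clifford matrices $\gamma(y)$ satisfying $\gamma(y)^2=|y|^2$. Put $A_n=C^*(\Lambda_n,\sigma)$ and $H_n=S\otimes\ell^2(\Lambda_n)$, with
$$u_xe_y=\sigma(x,y)e_{x+y},\qquad D_n(\psi\otimes e_y)=2\pi\gamma(y)\psi\otimes e_y .$$
Let $\mathcal L_n$ be the smooth subalgebra. The torus towers of [1] have $\Lambda_n=(B^T)^{-n}\mathbb Z^p$. Set
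$$r_n=\sup_{x\in\Lambda}\operatorname{dist}(x,\Lambda_n).$$

**Theorem A.**

1. Every such tower has a strict norm limit with $\|D_\infty-\hat D_n\|\le10\pi p\,r_n$.
2. Every norm limit satisfies $\|D_\infty-\hat D_n\|\ge c_pr_n$, where $c_p>0$ depends only on $p$.
3. Suppose $\Lambda_n=(B^T)^{-n}\mathbb Z^p$, where $B$ is any integer matrix with $|\det B|>1$. Then $r_n\asymp\kappa^{-n}$, with
$$\kappa=\min_f|f(0)|^{1/\deg f}>1 .$$
Here $f$ runs over the monic irreducible factors in $\mathbb Z[x]$ of the characteristic polynomial of $B$ that satisfy $|f(0)|>1$.

For example, $\left(\begin{smallmatrix}3&1\\1&1\end{smallmatrix}\right)$ is not expanding, and its optimal rate is $2^{-n/2}$. For the expanding matrix $\left(\begin{smallmatrix}3&1\\1&2\end{smallmatrix}\right)$, the bound in [1] is about $1.38^{-n}$, while the optimal rate is $5^{-n/2}$.

**Manifolds.** Let $M$ be a closed connected Riemannian spin$^c$ manifold of dimension $p$. Write $S$ for its spinor bundle, $c$ for Clifford multiplication, and $D_0$ for a spin$^c$ Dirac operator. Let $M=M_0\leftarrow M_1\leftarrow\cdots$ be connected finite coverings of degrees $k_n\to\infty$ over $M$. Pulling back the geometry gives the tower $(C^\infty(M_n),L^2(M_n,S),D_n)$.

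Let $X_n$ be the fibre of $M_n$ over a base point. The *monodromy group* $\Gamma$ is $\pi_1(M)$ modulo the elements that act trivially on every $X_n$. Let $\chi_n(g)$ be the fraction of $X_n$ fixed by $g\in\Gamma$; it is nonincreasing in $n$. The tower is *essentially free* if $\chi_n(g)\to0$ for every $g\ne1$. It is *normal* if every $M_n\to M$ is a normal covering.

**Theorem B.** Normal towers are essentially free. So is the tower of iterates of any smooth self-covering of degree at least $2$. For an essentially free tower, the following are equivalent.

(a) There is a norm limit.

(b) For some identification, $(\hat D_n+i)^{-1}$ and all $\hat\pi_n(a)$, $a\in C(M)$, converge in norm.

(c) $\Gamma$ is amenable, and
$$\text{every }g\neq1\text{ of finite order has }\chi_n(g)=0\text{ for large }n. \tag{T}$$

A normal tower has a norm limit if and only if $\Gamma$ is amenable, and in that case one can take all $m_n=1$.

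Section 8 shows that each condition in (c) can fail separately for a self-covering. It also shows that "norm limit" cannot be replaced by "strict norm limit" in (a).

The remaining conclusions of [1] hold in a stronger form.

**Proposition C.** For any norm limit of the towers above,
$$\tau\big((1+D_\infty^2)^{-s/2}\big)-\operatorname{Tr}\big((1+D_0^2)^{-s/2}\big)$$
extends to an entire function of $s$. The limit has metric dimension $p$ and the same Dixmier volume as the base.

### 1.4. Results used

We use the following results, together with standard facts about Dirac operators and K-theory.

**(I)** [1, Lemma A.1] Let $T,T'$ be self-adjoint operators affiliated with $\mathcal M$, with $\tau$-compact resolvents and bounded difference. Then
$$\tau\big(1_{[0,t)}(|T|)\big)\le\tau\big(1_{[0,t+\|T-T'\|)}(|T'|)\big).$$

**(II)** (Higson–Kasparov [8], Tu [9].) A countable amenable group $G$ satisfies the Baum–Connes conjecture with coefficients, and $C^*G$ satisfies the UCT.

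**(III)** (Hua–White [10, Corollary 3], building on Schafhauser [11].) Let $A$ be separable, unital and nuclear, and satisfy the UCT. Let $\phi,\psi$ be unital full \*-homomorphisms from $A$ into a norm ultraproduct of matrix algebras. Suppose they induce the same trace on $A$ and the same maps on $K_0$ and on $K_0(\,\cdot\,;\mathbb Z/q)$ for all $q\ge2$. Then they are unitarily equivalent. Here *full* means that the image of every nonzero element generates the codomain as an ideal.

The use of (II) together with uniqueness theorems to study embeddings of amenable groups in UHF algebras appears in Dadarlat [12] and Schafhauser [13]. In our problem the finite-dimensional representations are prescribed by the tower, and we must compare their K-theory.

## 2. Proof of Theorem A

Write $O_t$ for the open ball of radius $t$ about $0$ in $\mathbb R^p$.

### Part 1

Let $T_n\subset\Lambda_n$ contain one shortest vector from each coset of $\Lambda_{n-1}$. Put
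$$\delta_n=\max_{s\in T_n}|s|=\max_{x\in\Lambda_n}\operatorname{dist}(x,\Lambda_{n-1}).$$
The unitary
$$v_n:H_{n-1}\otimes\ell^2(T_n)\to H_n,\qquad \psi\otimes e_y\otimes e_s\mapsto\psi\otimes u_ye_s,$$
is $A_{n-1}$-linear, because $u_xu_y=\sigma(x,y)u_{x+y}$. It satisfies
$$v_n^*D_nv_n=D_{n-1}\otimes1+2\pi\operatorname{diag}(\gamma(s))_{s\in T_n}.$$
Set $V_0=1$ and $V_n=(V_{n-1}\otimes1)v_n^*$. Then $\hat\pi_n$ extends $\hat\pi_{n-1}$, and $\|\hat D_n-\hat D_{n-1}\|=2\pi\delta_n$. Since $r_0<\infty$, it suffices to prove
$$\sum_{n>j}\delta_n\le5p\,r_j. \tag{1}$$

Fix $0<\varepsilon\le r_j$. For $n\ge j$, let $w_n$ be the volume of the image of $\Lambda_n+O_{\varepsilon/2}$ in $\mathbb R^p/\Lambda_j$. This image lies in the image of $O_{3r_j/2}$. That ball can be covered by at most $(7r_j/\varepsilon)^p$ balls of radius $\varepsilon/2$. Hence
$$w_n\le(7r_j/\varepsilon)^pw_j.$$

If $\delta_n>\varepsilon$, then $\Lambda_{n-1}+O_{\varepsilon/2}$ is disjoint from one of its $\Lambda_n$-translates, so $w_n\ge2w_{n-1}$. The sequence $w_n$ is nondecreasing. Therefore at most $p\log_2(7r_j/\varepsilon)$ indices $n>j$ have $\delta_n>\varepsilon$. Since $\delta_n\le r_j$ for $n>j$,
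$$\sum_{n>j}\delta_n\le\int_0^{r_j}p\log_2(7r_j/\varepsilon)\,d\varepsilon=p\,r_j\log_2(7e)\le5p\,r_j .$$

*Remark.* In the crossed-product case of [1], successive Dirac operators differ by the same diagonal terms, up to the factor $2\pi$. So (1) gives their convergence for every $B$ as well.

### Part 2

Fix $j$ such that $D_\infty-\hat D_j$ is bounded; otherwise there is nothing to prove. Let $0<t<r_j/2$. For all large $l$ there is $x\in\Lambda_l$ with $\operatorname{dist}(x,\Lambda_j)>2t$.

Let $\mu_n$ be counting measure on $\Lambda_n$ divided by $k_n$. Put
$$F_n=1_{O_t}*\mu_n\in L^2(\mathbb R^p/\Lambda_0),\qquad h(y)=\frac{\operatorname{vol}(O_t\cap(y+O_t))}{\operatorname{vol}O_t}.$$
Unfolding the integral gives $\|F_n\|^2=\operatorname{vol}(O_t)\int h\,d\mu_n$.

The function $F_l$ is the average of the $\Lambda_l$-translates of $\frac12(F_j+F_j(\cdot-x))$. The two summands have disjoint supports. Hence $\|F_l\|^2\le\frac12\|F_j\|^2$, that is,
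$$2\int h\,d\mu_l\le\int h\,d\mu_j. \tag{2}$$

Write $\|\hat D_l-\hat D_j\|=2\pi\eta$, and suppose that $\eta\le t$. By (I), $\mu_j(O_s)\le\mu_l(O_{s+\eta})$ for all $s$. We have $h(y)=h_0(|y|/t)$, where $h_0$ depends only on $p$, is Lipschitz and nonincreasing, vanishes on $[2,\infty)$, and satisfies $h_0(1)>0$. Therefore
$$\int h\,d\mu_j\le\int h_0\Big(\frac{(|y|-\eta)_+}{t}\Big)d\mu_l(y)\le\int h\,d\mu_l+\operatorname{Lip}(h_0)\frac\eta t\,\mu_l(O_{3t}).$$

Any open ball of radius $t/2$ has $\mu_l$-measure at most $\mu_l(O_t)$, as one sees by translating one of its lattice points to $0$. Covering $O_{3t}$ by such balls gives
$$\mu_l(O_{3t})\le13^p\mu_l(O_t)\le\frac{13^p}{h_0(1)}\int h\,d\mu_l.$$
With (2), this yields $2\le1+C_p\eta/t$. So in all cases $\eta\ge t\min(1,C_p^{-1})$. Let $l\to\infty$ and then $t\uparrow r_j/2$.

### Part 3

Write $\operatorname{cov}$ for the covering radius of a lattice.

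First let $K=\mathbb Q(\theta)$ be a number field of degree $d$, and let $L\subset K$ be a lattice of full rank. Put $a=|N_{K/\mathbb Q}\theta|>0$. For any Euclidean norm on $K\otimes\mathbb R$, we claim that
$$\operatorname{cov}(\theta^{-n}L)\asymp a^{-n/d}. \tag{3}$$
The field norm is bounded away from $0$ on $L\setminus\{0\}$, and $|N_{K/\mathbb Q}z|\le C|z|^d$. So every nonzero vector of $\theta^{-n}L$ has length at least $c\,a^{-n/d}$. The covolume of $\theta^{-n}L$ is a constant times $a^{-n}$. By Minkowski's second theorem, all successive minima are therefore $\asymp a^{-n/d}$. This proves (3).

*Upper bound.* Put $T=B^T$. Let $W\subset\mathbb Q^p$ be the sum of the primary components of $T$ for the factors $f$ with $|f(0)|>1$, and let $L=W\cap\mathbb Z^p$. On $\mathbb Z^p/L$ the map $T$ has determinant $\pm1$, so it is bijective. Hence $\Lambda_n=\mathbb Z^p+T^{-n}L$. It follows that $r_n\le\operatorname{cov}(T^{-n}L)$, computed in $W\otimes\mathbb R$.

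The covering radius of a lattice is at most that of its intersection with a rational subspace plus that of its image in the quotient. Apply this along a composition series of the $\mathbb Q[T]$-module $W$. Its factors are the fields $\mathbb Q[x]/(f)$ with $|f(0)|>1$. Now (3) gives $r_n\le C\kappa^{-n}$.

*Lower bound.* Choose $f$ attaining $\kappa$, and a module surjection $\Pi:\mathbb Q^p\to\mathbb Q[x]/(f)$. By (3), $\operatorname{cov}(\Pi\Lambda_n)\asymp\kappa^{-n}$. In particular $\Pi\Lambda$ is dense. Hence $\|\Pi\|\,r_n\ge\operatorname{cov}(\Pi\Lambda_n)\ge c\,\kappa^{-n}$. ∎

## 3. Essential freeness

In a normal tower, $\chi_n(g)\in\{0,1\}$. So every $g\ne1$ eventually has $\chi_n(g)=0$. This gives both essential freeness and (T).

The iterates of a self-covering correspond to the subgroups $\varphi^n(G)$ of $G=\pi_1(M)$, where $\varphi$ is the induced injective endomorphism. Hurder, Lukina and van Limbeek [14] proved that the resulting action on $\varprojlim G/\varphi^n(G)$ is topologically free modulo its kernel. We need the measure-theoretic statement.

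**Lemma 1.** Let $G$ be finitely generated, and let $\varphi:G\to G$ be injective with image of finite index $d\ge2$. Put $G_n=\varphi^n(G)$. If $g$ acts nontrivially on some $G/G_i$, then the fraction $\chi_n(g)$ of $G/G_n$ fixed by $g$ tends to $0$.

*Proof.* Let $K_j$ be the kernel of the action on $G/G_j$. Since $\varphi$ is injective,
$$K_{j+1}\subset\bigcap_{h\in G}\varphi(h)G_{j+1}\varphi(h)^{-1}=\varphi(K_j).$$
Let $R$ be the intersection of the kernels of the finitely many homomorphisms $G\to G/K_i$. Then $G/R$ is finite, $R\subset K_i$, and $\varphi(R)\subset R$.

The images of the $K_j$ in $G/R$ decrease, so they stabilize at a subgroup $\bar K$. The displayed inclusion gives $\bar K\subset\bar\varphi(\bar K)$, and equality follows by counting. Fix $j\ge i$ such that $K_j$ has image $\bar K$. Then
$$\varphi^n(K_j)\subset K_jR\subset K_i\qquad\text{for all }n.$$

Suppose $g\notin K_i$ fixes $hG_n$. Then $h^{-1}gh$ lies in $G_n$ but not in $\varphi^n(K_j)$, which is the kernel of the action of $G_n$ on $G_n/G_{n+j}$. So $g$ moves at least one of the $d^j$ points above $hG_n$. Hence $\chi_{n+j}(g)\le(1-d^{-j})\chi_n(g)$. ∎

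## 4. Permutation representations of amenable groups

In this section $G$ is finitely generated and amenable, and $(G_n)$ is a decreasing sequence of subgroups of finite index. We assume that the actions on $G/G_n$ are essentially free and satisfy (T). Let $\lambda_n$ be the representation on $\ell^2(G/G_n)$.

Write $K_0(A;\mathbb Z/q)=K_0(A\otimes C_q)$. Here $C_q$ is a separable commutative C\*-algebra with $K_0(C_q)=\mathbb Z/q$ and $K_1(C_q)=0$. We include ordinary $K_0$ as the case $q=0$, with coefficient algebra $\mathbb C$. A finite-dimensional unitary representation $\rho$ induces a map
$$\rho_*:K_0(C^*G;\mathbb Z/q)\to\mathbb Z/q,$$
and this map is additive in $\rho$.

**Lemma 2.** Let $x\in K_0(C^*G;\mathbb Z/q)$. Assume that $q=0$ or that all $G_n$ are normal. Then, for all sufficiently large $n$ and all $l\ge n$,
$$(\lambda_l)_*x=[G_n:G_l]\,(\lambda_n)_*x. \tag{4}$$

*Proof.* **Step 1: reduction to a finite complex.** By (II), $x=\mu(y)$, where $\mu$ is the assembly map, $y\in KK^G(C_0(Y),C_q)$, and $Y$ is a proper cocompact simplicial $G$-complex. Put $\delta=\dim Y$.

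A $G$-vector bundle $E$ on $Y$ defines a class $[E]\in KK^G(C_0(Y),C_0(Y))$. With $\epsilon$ the trivial representation, set
$$I(E)=\epsilon_*\,\mu\big([E]\otimes_{C_0(Y)}y\big)\in\mathbb Z/q .$$
This is additive in $E$. For a finite-dimensional representation $(\rho,V)$ we have
$$I(Y\times V)=\rho_*x.$$
Indeed, commutativity of the exterior product and naturality of assembly show that $\mu([Y\times V]\otimes y)$ is the product of $x$ with the descent of $[\rho]\in KK^G(\mathbb C,\mathbb C)$. This descent is induced by $g\mapsto\rho(g)\otimes g$, and composing it with $\epsilon$ gives $\rho$.

The stabilizers of points of $Y$ are finite and fall into finitely many conjugacy classes. By (T), some $G_{n_0}$ acts freely on $Y$. For a subgroup $H\le G_{n_0}$ of finite index, $H\backslash Y$ is then a finite CW complex of dimension $\delta$.

A bundle on $H\backslash Y$ is the same as an $H$-bundle $E$ on $Y$. Take the direct image of $G\times_HE$ under the finite covering $G\times_HY\to Y$, and apply $I$. This defines a homomorphism
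$$I_H:K^0(H\backslash Y)\to\mathbb Z/q,\qquad I_H[E_\rho]=(\operatorname{Ind}_H^G\rho)_*x,$$
where $E_\rho$ is the flat bundle of a representation $\rho$ of $H$.

For $l\ge n\ge n_0$, put $d=[G_n:G_l]$ and
$$w=[E_{\ell^2(G_n/G_l)}]-d\in K^0(G_n\backslash Y).$$
Equation (4) says that $I_{G_n}(w)=0$.

**Step 2: $q=0$.** The class $w$ vanishes on a finite covering of $G_n\backslash Y$. Pullback to a finite covering is injective on rational cohomology. So the Chern character of $w$ is zero, and $w$ is torsion. Since $I_{G_n}$ takes values in $\mathbb Z$, we get $I_{G_n}(w)=0$.

**Step 3: $q\ge2$ and all $G_n$ normal.** It suffices to prove (4) modulo each prime power $r^a$ dividing $q$. Recall that on a finite complex of dimension $\delta$, any product of $\delta+1$ K-theory classes of rank zero vanishes.

Suppose first that the $r$-adic valuation of $[G:G_n]$ is bounded. Then $d$ is prime to $r$ for large $n$ and all $l\ge n$. The regular representation $\rho$ of $G_n/G_l$ satisfies $\rho\otimes\rho\cong\rho^{\oplus d}$, so $w^2=-dw$. Hence $(-d)^\delta w=w^{\delta+1}=0$. It follows that $I_{G_n}(w)\equiv0\pmod{r^a}$.

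Suppose instead that the valuation tends to infinity. Let $P$ be a Sylow $r$-subgroup of $G_{n_0}/G_n$, and let $Q$ be a maximal abelian normal subgroup of $P$. Such a subgroup is its own centralizer in $P$, so $|P|\le|Q|\,|\operatorname{Aut}Q|$. Thus, for large $n$, we have $Q=H/G_n$ of order $r^b$ with $b\ge a+\delta$.

The regular representation $\rho$ of $Q$ is a tensor product of $b$ representations of dimension $r$. To see this, take a composition series of the dual group and sum the characters in a transversal at each step. Consequently
$$[E_\rho]=\prod_{i=1}^b(r+w_i)\in K^0(H\backslash Y),\qquad \operatorname{rank}w_i=0 .$$
Expanding the product shows that $[E_\rho]$ is divisible by $r^{b-\delta}$. Since $\lambda_n=\operatorname{Ind}_H^G\rho$, we get $(\lambda_n)_*x\equiv0\pmod{r^a}$ for all large $n$. Both sides of (4) therefore vanish modulo $r^a$. ∎

Put $m_n=n!$ in general. If all $G_n$ are normal, we may instead put $m_n=1$.

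**Proposition 3.** Let $F\subset G$ be finite and let $\eta>0$. For all sufficiently large $n$ and all $l\ge n$, there is a unitary $U$ such that
$$\big\|U(\lambda_l(g)\otimes1_{m_l})U^*-\lambda_n(g)\otimes1_{[G_n:G_l]m_l}\big\|<\eta\qquad(g\in F).$$

*Proof.* Suppose this fails for pairs $l_i\ge n_i\to\infty$. The two representations for the $i$-th pair have the same dimension $s_i$. They define two unital homomorphisms from $C^*G$ to $\mathcal P=\prod_iM_{s_i}(\mathbb C)$. Let $\phi,\psi$ be the induced maps into the norm ultraproduct along a free ultrafilter. We check the hypotheses of (III).

The algebra $C^*G$ is nuclear and satisfies the UCT. By essential freeness, both maps induce the canonical trace of $C^*G$. This trace is faithful because $G$ is amenable.

A positive element of nonzero trace in the ultraproduct dominates a positive multiple of a projection of nonzero trace. Finitely many unitary conjugates of that projection have sum at least $1$. Hence $\phi$ and $\psi$ are full.

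We have $K_1(\mathcal P)=0$ and
$$K_0(\mathcal P)=\Big\{(z_i)\in\prod_i\mathbb Z:\ \sup_i|z_i|/s_i<\infty\Big\}.$$
So $K_0(\mathcal P;\mathbb Z/q)=K_0(\mathcal P)/qK_0(\mathcal P)$ embeds in $\prod_i\mathbb Z/q$ by the coordinate maps. The two images of any $x\in K_0(C^*G;\mathbb Z/q)$ agree in all but finitely many coordinates. For $q=0$, and in the normal case, this is Lemma 2. In the remaining case $q$ divides $m_{l_i}$ for large $i$, so both coordinates are zero. A class with finitely many nonzero coordinates comes from $\bigoplus_iM_{s_i}(\mathbb C)$, so it vanishes in the ultraproduct.

By (III), $\phi$ and $\psi$ are unitarily equivalent. Lifting the implementing unitary to a sequence of unitaries contradicts the choice of the pairs. ∎

## 5. Theorem B: construction of the limit

Let $\tilde M\to M$ be the connected normal covering with group $\Gamma$. Then $M_n=\Gamma_n\backslash\tilde M$ and $X_n=\Gamma/\Gamma_n$ for a decreasing sequence of subgroups $\Gamma_n$.

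A unitary representation $(\rho,V)$ of $\Gamma_j$ defines a flat bundle $E_\rho$ on $M_j$ and a twisted Dirac operator $D_\rho$. This operator acts on $V$-valued spinors on $\tilde M$ that satisfy $\xi(gx)=\rho(g)\xi(x)$. For $n\ge j$ and $V=\ell^2(\Gamma_j/\Gamma_n)$, the direct image identifies $D_n$ with $D_\rho$ by a $C(M_j)$-linear unitary.

**Lemma 4.** For each $j$ there are a finite set $F\subset\Gamma_j$ and a constant $C$ with the following property. Let $\rho,\rho'$ be unitary representations of $\Gamma_j$ on the same finite-dimensional space, with
$$\eta=\max_{g\in F}\|\rho(g)-\rho'(g)\|\le\tfrac14 .$$
Then there is a smooth unitary bundle map $u:E_\rho\to E_{\rho'}$ with $\|u^*D_{\rho'}u-D_\rho\|\le C\eta$.

*Proof.* Choose $0\le\beta\in C_c^\infty(\tilde M)$ with $\sum_{g\in\Gamma_j}\beta(g^{-1}x)=1$. Choose a relatively compact open set $\Omega\subset\tilde M$ that maps onto $M_j$. Let $F$ be the finite set of $g$ for which $g\operatorname{supp}\beta$ meets $\Omega$. Define
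$$T(x)=\sum_g\beta(g^{-1}x)\,\rho'(g)\rho(g)^{-1}.$$
Then $T(hx)=\rho'(h)T(x)\rho(h)^{-1}$, so $T$ is a bundle map. On $\Omega$,
$$T(x)-1=\sum_{g\in F}\beta(g^{-1}x)\big(\rho'(g)\rho(g)^{-1}-1\big).$$
Thus $\|T-1\|\le\eta$ and $\|dT\|\le C_1\eta$ on $\Omega$. In particular $\|T^*T-1\|\le9/16$.

Put $u=T(T^*T)^{-1/2}$. Differentiating the binomial series gives $\|du\|\le C_2\eta$ on $\Omega$, and hence everywhere by equivariance. Finally, in a local orthonormal frame,
$$u^*D_{\rho'}u-D_\rho=\sum_ic(e^i)\otimes u^*\,du(e_i).$$
None of the constants depends on the representations or their dimension. ∎

**Proof of (c)⇒(a).** Take $m_n=1$ if the tower is normal, and $m_n=n!$ otherwise. Each $\Gamma_j$, with the subgroups $(\Gamma_n)_{n\ge j}$, satisfies the hypotheses of Section 4. Indeed, $\Gamma_j/\Gamma_n\subset X_n$, so the fraction of it fixed by $g$ is at most $k_j\chi_n(g)$.

By Proposition 3 and Lemma 4, we can choose $n_0<n_1<\cdots$, with $n_j\ge j$, so that the following holds. For each $l>n_j$ there is a $C(M_j)$-linear unitary
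$$W_{l,j}:H_l\otimes\mathbb C^{m_l}\to(H_{n_j}\otimes\mathbb C^{m_{n_j}})\otimes\mathbb C^{N_l/N_{n_j}}$$
that matches the domains of the Dirac operators and satisfies
$$\|W_{l,j}(D_l\otimes1)W_{l,j}^*-D_{n_j}\otimes1\|\le2^{-j}.$$

Choose $V_n$ arbitrarily for $n\le n_0$. Define the remaining unitaries recursively by
$$V_l=(V_{n_j}\otimes1)W_{l,j}\qquad(n_j<l\le n_{j+1}).$$
For every $l\ge n_j$ we then have
$$\hat\pi_l|_{A_j}=\hat\pi_{n_j}|_{A_j},\qquad \|\hat D_l-\hat D_{n_j}\|\le2^{1-j}.$$
This is a norm limit, and it has $m_n=1$ in the normal case. ∎

## 6. Theorem B: necessity

The implication (a)⇒(b) follows from the resolvent identity. To prove (b)⇒(c), we recover the monodromy from the functions and the Dirac operator.

Fix a Borel section $s:M\to\tilde M$ with relatively compact image. For a unitary representation $(\rho,V)$ of $\Gamma$ on a separable Hilbert space, the map $\xi\mapsto\xi\circ s$ identifies $L^2(M,S\otimes E_\rho)$ with $H_0\otimes V$. Put $\mathcal B=\mathcal K(H_0)\otimes C^*\Gamma$, using the full group C\*-algebra.

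**Lemma 5.** There are $t>0$ and $R\in\mathcal B$ such that $(\mathrm{id}\otimes\rho)(R)=(D_\rho+it)^{-1}$ for every $\rho$. The elements $(a\otimes1)R$, with $a\in C(M)$, generate $\mathcal B$ as a C\*-algebra.

*Proof.* The first assertion is familiar from Mishchenko–Fomenko index theory; here is a direct argument. Choose finitely many smooth local sections $s_i$ of $\tilde M\to M$. Choose real smooth functions $\beta_i$, compactly supported in their domains, with $\sum\beta_i^2=1$. Define
$$J\xi=(\beta_i\,\xi\circ s_i)_i,\qquad J'\xi=(c(d\beta_i)\,\xi\circ s_i)_i .$$
On $\operatorname{supp}\beta_i$, the sections $s_i$ and $s$ differ by finitely many elements of $\Gamma$. So $J$ and $J'$ are the images under $\mathrm{id}\otimes\rho$ of fixed columns over $B(H_0)\otimes_{\rm alg}\mathbb C\Gamma$.

We have $J^*J=1$ and $(D_0\otimes1)J=JD_\rho+J'$. Put $R_0=(D_0+it)^{-1}\otimes1$. For $t$ large, independently of $\rho$, these identities give
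$$(D_\rho+it)^{-1}=(1-J^*R_0J')^{-1}J^*R_0J .$$
Since $D_0$ has compact resolvent, the right side defines an element $R\in\mathcal B$.

Let $\mathcal C\subset\mathcal B$ be the C\*-algebra generated by the elements $(a\otimes1)R$. Suppose $T$ commutes with $(\mathrm{id}\otimes\rho)(\mathcal C)$. Then $T$ commutes with the resolvent of $D_\rho$. That resolvent has dense range, so $T$ also commutes with $C(M)$. Hence it commutes with $[D_\rho,a]=c(da)$ for smooth $a$.

Clifford multiplication generates $\operatorname{End}(S_x)$ at every point. Therefore $T=1_S\otimes b$ for a bounded measurable section $b$ of $\operatorname{End}(E_\rho)$. Commutation with $D_\rho$ now gives
$$\sum_ic(e^i)\otimes\nabla_{e_i}b=0$$
in the sense of distributions. The $c(e^i)$ are linearly independent, so $b$ is parallel. Its lift to the connected manifold $\tilde M$ is thus a constant operator in $\rho(\Gamma)'$. Hence $T$ commutes with $(\mathrm{id}\otimes\rho)(\mathcal B)$.

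The algebra $(\mathrm{id}\otimes\rho)(\mathcal C)$ is nondegenerate. By the bicommutant theorem, its weak closure contains $(\mathrm{id}\otimes\rho)(\mathcal B)$. Every bounded functional on $\mathcal B$ is a matrix coefficient of some $\mathrm{id}\otimes\rho$. So a functional that vanishes on $\mathcal C$ vanishes on $\mathcal B$. The Hahn–Banach theorem gives $\mathcal C=\mathcal B$. ∎

**Proof of (b)⇒(c).** Identify $H_n$ with $H_0\otimes\ell^2(X_n)$ as above, and let $\lambda_n$ be the permutation representation of $\Gamma$ on $\ell^2(X_n)$. Define \*-homomorphisms
$$\Phi_n:\mathcal B\to\mathcal M,\qquad \Phi_n(b)=V_n\big((\mathrm{id}\otimes\lambda_n)(b)\otimes1_{m_n}\big)V_n^* .$$
By (b), $\Phi_n((a\otimes1)R)=\hat\pi_n(a)(\hat D_n+it)^{-1}$ converges in norm. By Lemma 5, $\Phi_n$ therefore converges pointwise in norm to a \*-homomorphism $\Phi$.

Fix a rank-one projection $e$ on $H_0$. Put $u_n(g)=\Phi_n(e\otimes g)$ and $u(g)=\Phi(e\otimes g)$. Then $\tau(u_n(g))=\chi_n(g)$.

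The projections $P_n=u_n(1)$ have trace $1$ and converge in norm to $P=u(1)$. Projections at distance less than $1$ are equivalent, so $\tau(P)=1$. The operator $u_n(g)-u(g)$ is supported under $P_n\vee P$, which gives
$$|\tau(u_n(g)-u(g))|\le2\|u_n(g)-u(g)\|\to0 .$$
By essential freeness, $\tau(u(g))=0$ for $g\ne1$.

Thus $u(\Gamma)$ generates a copy of the group von Neumann algebra $L\Gamma$ inside the finite injective algebra $P\mathcal MP$. There is a trace-preserving conditional expectation onto this copy. Hence $L\Gamma$ is injective, and $\Gamma$ is amenable.

Finally, let $g$ have finite order $q>1$. The projections $\frac1q\sum_{i=0}^{q-1}u_n(g^i)$ converge in norm to a projection of trace $1/q$. So their traces equal $1/q$ for large $n$. This means that $\sum_{i=1}^{q-1}\chi_n(g^i)=0$. All terms are nonnegative, so $\chi_n(g)=0$. This proves (T) and completes the proof of Theorem B. ∎

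## 7. Proof of Proposition C

In Theorem A the operators $D_n$ do not depend on $\sigma$. They are the Dirac operators of a tower of flat tori. So the following argument covers both settings.

For $n\le\infty$, let $\nu_n$ be the even measure on $\mathbb R$ with
$$\nu_n((-t,t))=\tau\big(1_{[0,t)}(|\hat D_n|)\big),$$
where $\hat D_\infty=D_\infty$. For finite $n$, this is the eigenvalue counting function of $D_n$ divided by $k_n$. By Weyl's law and (I), $\nu_\infty((-t,t))$ has the same leading term, a constant times $t^p$, as $\nu_0((-t,t))$. This gives the assertions about dimension and Dixmier volume.

By (I), the counting functions have a uniform polynomial bound, and they converge to that of $\nu_\infty$ at its continuity points. Hence $\int\phi\,d\nu_n\to\int\phi\,d\nu_\infty$ for every Schwartz function $\phi$.

Let $\iota$ be the injectivity radius of $M$. Suppose $\phi$ is even and $\operatorname{supp}\hat\phi\subset(-\iota,\iota)$. By finite propagation speed, the kernel of $\phi(D_n)$ on the diagonal is the lift of that of $\phi(D_0)$. So $\int\phi\,d\nu_n=\int\phi\,d\nu_0$ for all $n$. It follows that the Fourier transform of the tempered distribution $\nu_\infty-\nu_0$ vanishes on $(-\iota,\iota)$.

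The Fourier transform of $e^{-tx^2}$ is $\sqrt{\pi/t}\,e^{-\xi^2/4t}$. On $|\xi|\ge\iota/2$, each of its Schwartz seminorms is $O(e^{-c/t})$ for some $c>0$. Therefore
$$\Delta(t):=\tau(e^{-tD_\infty^2})-\operatorname{Tr}(e^{-tD_0^2})=O(e^{-c/t})\qquad(t\downarrow0).$$
Also $\Delta$ is bounded for $t\ge1$. The difference of the two zeta functions equals
$$\frac1{\Gamma(s/2)}\int_0^\infty t^{s/2-1}e^{-t}\Delta(t)\,dt,$$
where $\Gamma$ now denotes Euler's function. This is entire. ∎

## 8. Examples

**Corollary.** A self-covering of degree at least $2$ of a closed connected spin$^c$ manifold $M$ has a norm limit if it is expanding, or if $\pi_1(M)$ is nilpotent.

*Proof.* For an expanding map, the length of the shortest noncontractible loop of $M_n$ tends to infinity. So $\Gamma=\pi_1(M)$. This group is torsion-free and virtually nilpotent by the work of Shub, Franks and Gromov [15]. Hence (c) holds.

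If $\pi_1(M)$ is nilpotent, then $\Gamma$ is amenable and its torsion elements form a finite normal subgroup $F$. Suppose $g\in F$ has a fixed point in $X_n$. By transitivity, the fixed sets of its conjugates cover $X_n$, so $\chi_n(g)\ge1/|F|$. Thus essential freeness implies (T). ∎

For further examples, let $M\to N$ be the $\mathbb T^2$-bundle associated with a homomorphism $\alpha:\pi_1(N)\to SL_2(\mathbb Z)$. Fibrewise multiplication by $2$ is a self-covering of $M$. Its monodromy group is $\Gamma=\mathbb Z^2\rtimes\operatorname{im}\alpha$, acting affinely on $X_n=(\mathbb Z/2^n)^2$. The manifolds below are orientable of dimension at most $4$, so they are spin$^c$.

1. Let $N$ be a surface of genus $2$, and let $\operatorname{im}\alpha$ be free of rank $2$. Then $\Gamma$ is torsion-free and nonamenable. There is no norm limit.
2. Let $N=S^1$ and $\alpha(1)=-I$. Then $M$ is a flat 3-manifold and $\Gamma$ is virtually abelian. The involution $-I$ fixes $0$ in every $X_n$, so there is no norm limit.
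3. Let $N=S^1$ and $\alpha(1)=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Then $\Gamma$ is solvable and torsion-free. There is a norm limit, although the covering is neither normal nor expanding.

**Example 3 has no strict norm limit.** Suppose it had one. Write $H_{n+1}=L^2(M_n,S\otimes E)$, where $E$ is the flat permutation bundle of $M_{n+1}\to M_n$. The unitary $W=V_{n+1}^*(V_n\otimes1)$ is $C(M_n)$-linear. The operator
$$C=D_{n+1}W-W(D_n\otimes1)$$
has norm $\|\hat D_{n+1}-\hat D_n\|$.

For real $a\in C^\infty(M_n)$ we have $e^{-ita}Ce^{ita}=C+it[c(da),W]$. Letting $t\to\infty$ shows that $W$ commutes with Clifford multiplication. So $W=1_S\otimes w$ for a measurable unitary frame $w$ of $E$, and
$$C=\sum_ic(e^i)\otimes\nabla_{e_i}w$$
in the sense of distributions. Anticommuting with $c(v)$ gives $\|\nabla_vw\|\le\|C\|\,|v|$. Thus $w$ is Lipschitz, and the holonomy of $E$ around a loop of length $L$ is within $L\|C\|$ of the identity.

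The zero section of $M_n$ has a length $L$ independent of $n$. Its holonomy is a nontrivial permutation of $(\mathbb Z/2)^2$, which has distance at least $\sqrt2$ from the identity. Hence $\|\hat D_{n+1}-\hat D_n\|\ge\sqrt2/L$ for all $n$, a contradiction.
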